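# A short proof of the Feinstein–Izzo theorem on essential uniform algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feinstein and Izzo construct an essential uniform algebra by placing copies of a given algebra on disjoint compact sets whose union is dense and whose diameters tend to zero. They show that the construction preserves seven properties. We prove their full theorem from one extension lemma, which holds because the norms of disjointly supported measures add. The proof needs no quotient topologies, metrization, Baire category or antisymmetric decomposition.

## 1. The theorem

A *uniform algebra* $B$ on a nonempty compact Hausdorff space $Z$ is a closed subalgebra of $C(Z)$ that contains the constants and separates points. It is

- *nontrivial* if $B\ne C(Z)$;
- *essential* if there is no proper closed set $E\subset Z$ such that $B$ contains every continuous function vanishing on $E$;
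- *natural* if each of its characters is evaluation at a point of $Z$;
- *normal on $Z$* if, for all disjoint closed $E,F\subset Z$, some member of $B$ is $0$ on $E$ and $1$ on $F$;
- *regular on $Z$* if the same holds whenever $F$ is a single point;
- *normal* if it is natural and normal on $Z$.

For $x\in Z$, let $M_x(B)$ be the ideal of functions in $B$ vanishing at $x$, and let $J_x(B)$ be the ideal of those vanishing on a neighbourhood of $x$. We consider four *pointwise properties*.

- The point $x$ is a *peak point* if some $f\in B$ has $f(x)=1$ and $|f|<1$ elsewhere.
- $B$ has *bounded relative units at $x$ with bound $C\geq1$* if, for each closed $F\not\ni x$, some $f\in J_x(B)$ with $\|f\|\le C$ equals $1$ on $F$.
- $B$ is *strongly regular at $x$* if $f\in\overline{J_x(B)}$ for every $f\in M_x(B)$.
- $B$ satisfies *Ditkin's condition at $x$* if $f\in\overline{fJ_x(B)}$ for every $f\in M_x(B)$.

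The algebra *has bounded relative units*, is *strongly regular*, or is a *Ditkin algebra* if the corresponding property holds at every point.

**Theorem** (Feinstein–Izzo [1, Theorem 1.1]). *Let $A$ be a nontrivial uniform algebra on a compact space $K$. Let $(X,d)$ be a compact metric space in which every nonempty open set contains a nowhere dense subspace homeomorphic to $K$. Then there are pairwise disjoint, nowhere dense subspaces $K_1,K_2,\dots$ of $X$, each homeomorphic to $K$, with dense union and with $\operatorname{diam}K_n\to0$.*

*For any such sequence and any homeomorphisms $h_n:K_n\to K$, put*
$$A_n=\{f\circ h_n:f\in A\},\qquad \tilde A=\{f\in C(X): f|K_n\in A_n\text{ for all }n\}.$$
*Then $\tilde A$ is an essential uniform algebra on $X$, and $\tilde A|K_n=A_n$ for all $n$. Each of the following holds for $\tilde A$ on $X$ if and only if it holds for $A$ on $K$:*

- (i) *the algebra is natural;*
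- (ii) *it is regular on the underlying space;*
- (iii) *it is normal;*
- (iv) *every point is a peak point;*
- (v) *it has bounded relative units;*
- (vi) *it is strongly regular;*
- (vii) *it is a Ditkin algebra.*

*Every $x\in X\setminus\bigcup_nK_n$ is a peak point for $\tilde A$. At every such point, $\tilde A$ has bounded relative units with bound $1$, is strongly regular, and satisfies Ditkin's condition.*

## 2. Previous work and what is new

The only earlier proof I know is the original one in [1]. The later papers [2, 3] use the construction and study further properties that it preserves.

The proof in [1] works in a family of quotient spaces of $X$: one that collapses every $K_n$, and, for each $m$, one that collapses all but $K_m$. Two lemmas show that these spaces are metrizable. The required functions are then built on the quotients and pulled back to $X$.

The contribution here is a simpler proof. Its new ingredient is the extension lemma of Section 3, with its proof by duality. The lemma accepts data on any closed set, even one that cuts through infinitely many $K_n$. Each function we need can therefore be prescribed directly on $X$.

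| Task | In [1] | Here |
|---|---|---|
| Producing functions in $\tilde A$ | Quotient spaces, Lemmas 2.5–2.6, and a separation claim | One extension lemma |
| Naturality | Decomposition of the maximal ideal space by maximal sets of antisymmetry | A one-line integral |
| Regularity and normality | Two-point criteria (Lemmas 2.2–2.3) and a case split, with (ii) left as an exercise | One application of the lemma for both |
| Points outside $\bigcup K_n$ | Treated separately, using known implications between the properties | Covered by the argument for all points |
| Essentiality | Baire's theorem | Only finitely many $K_n$ are large |

Several ideas are borrowed. Proving an extension theorem by estimating measures is a classical method; see Glicksberg [4]. The integral in Step 3 is the standard reason why real functions in a uniform algebra are constant on the support of a representing measure. The patching in Step 6 and the cutoff in Step 7 are adapted from [1].

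Besides the Tietze and Hahn–Banach theorems, we use two textbook results.

- **Riesz representation** [5, Theorem 6.19]. For a locally compact Hausdorff space $\Omega$, the dual of $C_0(\Omega)$ is isometrically the space of regular complex Borel measures on $\Omega$, with the total variation norm.
- **Surjectivity criterion** [6, Theorem 4.13]. A bounded operator between Banach spaces is onto if its adjoint is bounded below.

## 3. The extension lemma

In this section, $(K_n)$ is any sequence of pairwise disjoint nonempty closed subsets of a compact metric space $X$ with $\operatorname{diam}K_n\to0$. Each $A_n$ is a uniform algebra on $K_n$, and $\tilde A$ is defined as in the theorem.

Call a continuous function $g$ on a closed set $S\subset X$ *admissible* if, for each $n$, at least one of the following holds:

- (a) $K_n\subset S$ and $g|K_n\in A_n$;
- (b) $g$ is constant on $S\cap K_n$, or this set is empty.

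**Lemma.** *Let $D\subset\mathbb C$ be a closed disc or the interval $[0,1]$. Every admissible $g:S\to D$ extends to a function in $\tilde A$ with values in $D$.*

*Proof.* Let $n$ range over the indices satisfying (b). It suffices to find a continuous extension of $g$ to $X$ that is constant on each of these $K_n$. Composing it with a retraction of $\mathbb C$ onto $D$ then gives the required function.

Let $V=C_0(X\setminus S)$, the space of functions in $C(X)$ vanishing on $S$. Let $V_n$ be the space of functions in $C(K_n)$ vanishing on $S\cap K_n$, taken modulo constants if $S\cap K_n=\emptyset$. Let $W$ be the Banach space of sequences $(v_n)$ with $v_n\in V_n$ and $\|v_n\|\to0$, under the supremum norm. (The limit condition is vacuous if there are only finitely many indices.)

By uniform continuity, the oscillation on $K_n$ of any function in $C(X)$ tends to $0$. Hence restriction defines a bounded operator
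$$R:V\to W,\qquad Rv=(v|K_n)_n .$$
A functional on $V_n$ is represented by a measure $\mu_n$ on $K_n\setminus S$ of the same norm. A functional on $W$ is a sequence $\mu=(\mu_n)$ of such functionals, with norm $\sum\|\mu_n\|<\infty$. Since the $K_n$ are disjoint,
$$\|R^*\mu\|=\Big\|\sum_n\mu_n\Big\|=\sum_n\|\mu_n\|=\|\mu\|.$$
Therefore $R$ is onto.

By Tietze's theorem, extend $g$ to some $u\in C(X)$. Choose $x_n\in K_n$, with $x_n\in S$ when possible. The functions $(u-u(x_n))|K_n$ vanish on $S\cap K_n$ and tend to $0$ in norm, so they define an element of $W$. Write this element as $Rv$. Then $u-v$ extends $g$ and is constant on each $K_n$ satisfying (b). ∎

## 4. Proof of the theorem

### Step 1. Choosing the sets

Let $U_1,U_2,\dots$ be a base of nonempty open sets for $X$. Suppose $K_1,\dots,K_{n-1}$ have been chosen. They are closed and nowhere dense, so $U_n\setminus\bigcup_{j<n}K_j$ contains an open ball of radius at most $1/n$. Choose a nowhere dense copy $K_n$ of $K$ in that ball. The resulting sequence has the required properties.

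From now on, fix any sequence and homeomorphisms as in the theorem. Partition $X$ into *cells*: the sets $K_n$ and the remaining singletons. For a cell $L$, put $A_L=A_n$ if $L=K_n$, and $A_L=\mathbb C$ otherwise. Disjoint nonempty closed subsets of $X$ are a positive distance apart, so

$$\text{only finitely many cells meet both of two disjoint closed sets.}\tag{1}$$

The admissible functions below are defined piecewise on finitely many closed sets. The pieces agree on overlaps, so these functions are continuous.

### Step 2. $\tilde A$ is an essential uniform algebra

Clearly $\tilde A$ is a closed subalgebra of $C(X)$ containing the constants. For a cell $L$, the lemma with $S=L$ gives
$$\tilde A|L=A_L.\tag{2}$$
For $y\notin L$, the lemma with $S=L\cup\{y\}$ and $D=[0,1]$ shows that
$$\text{some real function in }\tilde A\text{ is }0\text{ on }L\text{ and }1\text{ at }y.\tag{3}$$
By (2) and (3), $\tilde A$ separates points.

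Let $E\ne X$ be closed, and take an open ball $B(a,2r)$ missing $E$. Remove from $B(a,r)$ the finitely many $K_n$ of diameter at least $r$. What remains is nonempty and open, so it meets some $K_m$. This $K_m$ has diameter less than $r$ and therefore misses $E$. By Tietze's theorem, a function in $C(K_m)\setminus A_m$ extends to a continuous function on $X$ vanishing on $E$. The extension is not in $\tilde A$. Thus $\tilde A$ is essential.

### Step 3. Naturality

Suppose $A$ is natural, and let $\varphi$ be a character of $\tilde A$. Since $\|\varphi\|=\varphi(1)=1$, the Hahn–Banach and Riesz theorems represent $\varphi$ by a probability measure $\mu$ on $X$. For real $e\in\tilde A$, the number $\varphi(e)=\int e\,d\mu$ is real, and
$$\int(e-\varphi(e))^2\,d\mu=\varphi\big((e-\varphi(e))^2\big)=0.$$
So $e$ is constant on the support of $\mu$. By (3), that support lies in a single cell $L$. By (2), $\varphi$ then factors through a character of $A_L$, and this character is a point evaluation.

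Conversely, suppose $\tilde A$ is natural, and let $\psi$ be a character of $A_1$. The character $f\mapsto\psi(f|K_1)$ of $\tilde A$ is evaluation at some $y\in X$. By (3), $y\in K_1$, and by (2), $\psi$ is evaluation at $y$. This proves (i).

### Step 4. Regularity and normality

Let $E,F\subset X$ be disjoint and closed. Suppose that $A$ is normal on $K$, or that $A$ is regular on $K$ and $F$ is a single point. By (1), only finitely many $K_n$ meet both $E$ and $F$. On each of them, choose a member of $A_n$ that is $0$ on $E\cap K_n$ and $1$ on $F\cap K_n$. These functions, together with $0$ on $E$ and $1$ on $F$, form an admissible function. The lemma extends it to a member of $\tilde A$.

Thus regularity and normality on the underlying space pass from $A$ to $\tilde A$. The converses follow by restriction to $K_1$. This proves (ii) and, together with (i), also (iii).

### The remaining assertions

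Everything else follows from one statement.

**Claim.** *Let $x$ lie in the cell $L$. Each of the four pointwise properties holds for $\tilde A$ at $x$ if and only if it holds for $A_L$ at $x$. For bounded relative units, the bound is the same.*

Indeed, if $L=\{x\}$, then $A_L=\mathbb C$ has all four properties trivially, with bound $1$. The claim therefore gives the last paragraph of the theorem. Applied to all cells, it gives (iv)–(vii).

The "only if" part of the claim follows by restriction to $L$. Restriction does not increase norms, maps $J_x(\tilde A)$ into $J_x(A_L)$, and by (2) maps $M_x(\tilde A)$ onto $M_x(A_L)$. Steps 5–7 prove the "if" part.

### Step 5. Peak points

Let $g\in A_L$ peak at $x$. For each $k\ge1$, the lemma gives $f_k\in\tilde A$ with $\|f_k\|\le1$ that equals $g$ on $L$ and $0$ on $\{y:d(y,L)\ge1/k\}$. The function $\sum_{k\ge1}2^{-k}f_k$ equals $g$ on $L$ and has modulus less than $1$ off $L$. So it peaks at $x$.

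### Step 6. Bounded relative units

Let $D$ be as in the lemma. We prove the following.

> $(*)$ Let $F\subset X$ be closed with $x\notin F$. Let $g\in J_x(A_L)$ equal $1$ on $F\cap L$, and suppose $g(L)\cup\{1\}\subset D$. Then $g$ extends to a member of $J_x(\tilde A)$ that equals $1$ on $F$ and has values in $D$.

Choose a closed ball $N$ about $x$ that misses $F$ and on whose intersection with $L$ the function $g$ vanishes. By (1), only finitely many cells other than $L$ meet both $N$ and $F$. They are closed and do not contain $x$, so we may shrink $N$ to miss them. Now the function equal to $g$ on $L$, to $0$ on $N$ and to $1$ on $F$ is admissible, and the lemma proves $(*)$.

Taking $D=\{z:|z|\le C\}$ shows that bounded relative units at $x$ with bound $C$ pass from $A_L$ to $\tilde A$.

### Step 7. Strong regularity and Ditkin's condition

Let $f\in M_x(\tilde A)$ and $\varepsilon>0$. Put $w=1$ for strong regularity and $w=f$ for Ditkin's condition. In either case we must approximate $f$ by members of $wJ_x(\tilde A)$.

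The hypothesis on $A_L$ gives $g\in J_x(A_L)$ with $|f-wg|<\varepsilon$ on $L$. By $(*)$ with $F=\emptyset$, extend $g$ to $G\in J_x(\tilde A)$. The closed set $F=\{|f-wG|\ge\varepsilon\}$ misses $L$. So $(*)$, applied to the zero function, gives $e\in J_x(\tilde A)$ with $0\le e\le1$ and $e=1$ on $F$. For either choice of $w$, the function
$$h=ef+(1-e)wG$$
belongs to $wJ_x(\tilde A)$, and
$$|f-h|=(1-e)\,|f-wG|<\varepsilon\quad\text{on }X.$$
This proves the claim, and with it the theorem. ∎
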